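\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\ot}{\otimes}
\newcommand{\res}{{\rm res}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Cohomology of skew group algebras]{Noetherian cohomology of skew group algebras without spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nguyen and Witherspoon on Noetherian cohomology of skew group algebras, under weaker hypotheses. The chain complex of an explicit simplicial sphere replaces both the spectral sequence and Evens' finite generation theorem used in the original proof. Finite generation of the cohomology of a finite group over a field follows as a special case.
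\end{abstract}

\maketitle

\section{Introduction}

Geometric methods in representation theory depend on finite generation of cohomology rings. For finite groups this property was established by Golod \cite{Golod}, Venkov \cite{Venkov}, and Evens \cite{Evens}, and for finite group schemes by Friedlander and Suslin \cite{FS}. A conjecture of Etingof and Ostrik \cite{EO} predicts it for every finite dimensional Hopf algebra. With this conjecture in view, Nguyen and Witherspoon \cite[Theorem 3.1]{NW} gave a criterion for a skew group algebra $A\# kG$ to have Noetherian cohomology.

Their proof runs through the multiplicative Lyndon-Hochschild-Serre spectral sequence. Evens' theorem shows that the second page is Noetherian; one deduces that the spectral sequence stops, and then passes from the last page to the abutment. Later results on smash products, by Nguyen, Wang, and Witherspoon \cite{NWW21} and by Andruskiewitsch et al.\ \cite{AJ}, allow Hopf algebras other than $kG$. They too combine a spectral sequence with finite generation for the Hopf algebra that acts.

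In this article, we prove the criterion with no spectral sequence and no prior finite generation theorem for groups. Specifically, we show that the cohomology ring $R$ of $A\# kG$ is Noetherian whenever the cohomology of $A$ is a Noetherian $R$-module (Theorem~\ref{main}). The polynomial subalgebra and the special free basis required in \cite{NW} play no role. The idea is to consider the $R$-modules $\Ext^*_{A\# kG}(kQ,k)$ for quotients $Q$ of $G$. The hypothesis says that this module is Noetherian for $Q=G$, and the conclusion says the same for $Q=1$. For a $p$-group we go from one to the other by factoring out one central subgroup of order $p$ at a time. Averaging then gives the general case.

The ingredients have precedents. Claim~1 below is a module version of a lemma of Artin, Tate, and Van den Bergh \cite[Lemma 8.2]{ATV}. The sphere in Claim~2 is a combinatorial form of a classical construction (see Remark~\ref{origin}), and the reduction to a Sylow subgroup is standard \cite{Evens}. Closest in spirit is Rouquier's treatment \cite{Rouquier} of the case $A=k$. It also propagates finiteness along long exact sequences, but it relies on Serre's theorem on products of Bocksteins and on the norm map. G\'omez and Miller \cite[Theorem A.4]{GM} use a related induction over cones for twisted cohomology rings, assuming finite generation in the untwisted case.

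\section{Definitions and notation}\label{defns}

We work over a field $k$ and write $\ot$ for $\ot_k$. As in \cite{NW}, modules are left modules and Noetherian means left Noetherian. We make no assumption on dimensions.

Fix an algebra $A$ with augmentation $\varepsilon:A\to k$, and a finite group $G$ acting on $A$ by automorphisms that preserve $\varepsilon$. The {\em skew group algebra} $\Lambda=A\# kG$ is $\bigoplus_{g\in G}Ag$, with $(ag)(bh)=a({}^g b)gh$. We view each $kG$-module $M$, including the trivial module $k$, as a $\Lambda$-module through $ag\mapsto\varepsilon(a)g$. Set
\[
 R:=\coh^*(\Lambda,k)=\Ext^*_\Lambda(k,k)
 \quad\mbox{and}\quad E(M):=\Ext^*_\Lambda(M,k).
\]
Under Yoneda composition, $R$ is a graded algebra and $E(M)$ is a graded $R$-module. The maps in the long exact sequences for $E$ are $R$-linear, the connecting map being right multiplication by the class of the short exact sequence. The algebra $R$ acts on $\coh^*(A,k)=\Ext^*_A(k,k)$ through the {\em restriction map} $\res_{\Lambda,A}$.

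We recall two formal properties of $E$. First, $\Lambda$ is free over $A$ on each side and $kG\cong\Lambda\ot_Ak$, so Shapiro's Lemma gives
\begin{equation}\label{shapiro}
 E(kG)\cong\coh^*(A,k).
\end{equation}
This isomorphism is $R$-linear, since it is restriction to $A$ followed by right composition with the inclusion $k\to kG$, $1\mapsto 1$.

Second, let $\cS$ be an exact sequence $0\to k\to C_d\to\cdots\to C_1\to k\to0$ of $kG$-modules, and let $M$ be a $kG$-module. The classes $[\cS]\in R^d$ and $[\cS\ot M]\in\Ext^d_\Lambda(M,M)$ satisfy
\begin{equation}\label{commute}
 x\cdot[\cS\ot M]=\pm\,[\cS]\cdot x\qquad\mbox{for all homogeneous }x\in E(M).
\end{equation}
This is the usual Eckmann-Hilton argument (compare \cite{SA}). The tensor product of a $kG$-module and a $\Lambda$-module is a $\Lambda$-module via $ag(v\ot w)=gv\ot agw$. This product is exact in each variable, so it passes to derived categories. There $\cS$ defines a morphism $s:k\to k[d]$ over $kG$, and $x$ is a morphism $M\to k[n]$ over $\Lambda$. Up to sign, (\ref{commute}) is the identity $(1\ot x)(s\ot1)=(s\ot1)(1\ot x)$.

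\section{Finite generation of cohomology}

We now state and prove the theorem, keeping the notation of Section~\ref{defns}.

\begin{thm}\label{main}
Suppose that a finite group $G$ acts on an augmented algebra $A$ by augmentation preserving automorphisms, and that $\coh^*(A,k)$ is a Noetherian module over $\ima(\res_{A\# kG,A})$. Then the ring $\coh^*(A\# kG,k)$ is Noetherian.
\end{thm}

\begin{remarks}
(a) This contains \cite[Theorem 3.1]{NW}. There $A$ is finite dimensional, and $\coh^*(A,k)$ is assumed to be Noetherian and free over a polynomial subalgebra $T\subseteq\ima(\res_{A\# kG,A})$, with a basis spanning a $kG$-submodule. Every submodule over $\ima(\res_{A\# kG,A})$ is a $T$-submodule, so our hypothesis holds.

(b) The same statement holds with right in place of left: apply the theorem to $A^{\rm op}$, using $A^{\rm op}\# kG\cong(A\# kG)^{\rm op}$.
\end{remarks}

\begin{proof}
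We begin with two independent claims. The first is a variant of the Hilbert Basis Theorem.

\medskip\noindent
{\bf Claim 1:} {\em Let $X$ be a nonnegatively graded $R$-module, and let $\phi$ be an endomorphism of $X$ of positive degree that maps each graded submodule into itself. If $\Coker\phi$ is Noetherian, then so is $X$.}

\smallskip\noindent
{\it Proof of Claim 1.} It suffices to show that graded submodules are finitely generated. Indeed, the leading terms of any submodule span a graded submodule, and elements whose leading terms generate the latter generate the former.

Suppose this fails. By Zorn's Lemma, choose $L$ maximal among the graded submodules that are not finitely generated, and let $L'=\phi^{-1}(L)\supseteq L$. Since $L/\phi(L')$ embeds in $\Coker\phi$, we have
\[ L=U+\phi(L') \]
for a finitely generated graded submodule $U$. If $L'\neq L$, then $L'$ is finitely generated by maximality, and hence so is $L$. If $L'=L$, then $L=U$ by induction on degree, because $\phi$ raises degrees and $\phi(U)\subseteq U$. Both cases contradict the choice of $L$, and Claim~1 follows.

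\medskip\noindent
{\bf Claim 2:} {\em Let $k$ have characteristic $p>0$, and let $Z$ be a central subgroup of order $p$ in a finite $p$-group $Q$. There is an exact sequence of finite dimensional $kQ$-modules
\[ \cS:\quad 0\to k\to C_d\to\cdots\to C_1\to k\to0,\qquad d\geq1, \]
such that each $C_i\ot k[Q/Z]$ is a free $kQ$-module.}

\smallskip\noindent
{\it Proof of Claim 2.} The group $Q$ acts by left multiplication on the simplicial complex
\[ \Delta:=\{\sigma\subseteq Q\mid \sigma\mbox{ contains no coset of }Z\}. \]
A face of $\Delta$ is a choice of a proper subset of each coset. Thus $\Delta$ is the join of $[Q:Z]$ boundaries of $(p-1)$-simplices, and so it is a sphere of dimension $d-1$, where $d=(p-1)[Q:Z]$. Let $C_i$ be the space of oriented chains on the faces with $i$ vertices. The augmented chain complex $C_d\to\cdots\to C_1\to k\to0$ is exact, and its leftmost map has a one-dimensional kernel. The $p$-group $Q$ acts trivially on this kernel, so we obtain $\cS$.

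The module $C_i\ot k[Q/Z]$ is a direct sum of lines, indexed by pairs $(\sigma,qZ)$ with $|\sigma|=i$, and $Q$ permutes these lines. A nonidentity element fixing $qZ$ generates $Z$. It cannot also stabilize $\sigma$, since a nonempty $Z$-stable set contains a coset. Hence $Q$ permutes the lines freely, which proves Claim~2.

\medskip

Assume now that $G$ is a $p$-group and $k$ has characteristic $p$. Let $Q$ be a nontrivial quotient of $G$ for which $E(kQ)$ is Noetherian over $R$. Choose a central subgroup $Z$ of $Q$ of order $p$, and put $M=k[Q/Z]$. We show that $E(M)$ is Noetherian.

Take $\cS$ from Claim~2, and cut $\cS\ot M$ into short exact sequences
\[ 0\to K_i\to C_i\ot M\to K_{i-1}\to0\qquad(1\leq i\leq d), \]
with $K_0=K_d=M$. The cokernel of the connecting map $\delta_i:E(K_i)\to E(K_{i-1})$ embeds in $E(C_i\ot M)$. This is a finite direct sum of copies of $E(kQ)$, so $\Coker\delta_i$ is Noetherian. The composite
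\[ \phi:=\delta_1\cdots\delta_d:E(M)\to E(M) \]
has degree $d$, and its cokernel is Noetherian, being filtered by quotients of the modules $\Coker\delta_i$. By (\ref{commute}), $\phi(x)=\pm[\cS]\cdot x$ for homogeneous $x$, so $\phi$ preserves every graded submodule. Claim~1 shows that $E(M)$ is Noetherian.

By (\ref{shapiro}) and the hypothesis, we may start with $Q=G$. Repeating this step until the quotient is trivial, we find that $E(k)=R$ is Noetherian.

Finally, let $G$ and $k$ be arbitrary. Let $P$ be a Sylow $p$-subgroup of $G$ if $k$ has characteristic $p>0$, and let $P=1$ otherwise. The action of $R$ on $\coh^*(A,k)$ factors through $R':=\coh^*(A\# kP,k)$, so $\coh^*(A,k)$ is Noetherian over $R'$. Therefore $R'$ is a Noetherian ring: this is immediate if $P=1$, and was just proven otherwise.

A projective resolution $F$ of $k$ over $\Lambda$ is also one over $A\# kP$. The averaging chain map
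\[ \End_{A\# kP}(F)\to\End_\Lambda(F),\qquad
 f\mapsto\frac1{[G:P]}\sum_{gP\in G/P}gfg^{-1}, \]
fixes the identity and is right $\End_\Lambda(F)$-linear. It induces $\tau:R'\to R$ with $\tau(1)=1$ and $\tau(y\cdot\res(x))=\tau(y)x$, where $\res:R\to R'$ is restriction. Each left ideal $I$ of $R$ thus equals $\tau(R'\cdot\res(I))$, and the ascending chain condition passes from $R'$ to $R$.
\end{proof}

\begin{remark}\label{origin}
The complex $\Delta$ triangulates the unit sphere of the real representation of $Q$ induced from the reduced regular representation of $Z$. Spheres of induced representations are the classical means of making a $p$-group act freely on a product of spheres (see \cite{Ray} for such actions). Up to a nonzero scalar, $[\cS]$ is an Euler class, and it plays the part of the characteristic classes in \cite{Venkov} and of the norm in \cite{Evens}. Algebraically, the augmented chain complex of $\Delta$ is tensor induced from $Z$; Balmer and Gallauer \cite{BG} use tensor induction in a similar way to construct exact complexes of permutation modules. None of these interpretations is needed in the proof.
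\end{remark}

\section{Examples: Group algebras and pointed Hopf algebras}

For $A=k$, the hypothesis of Theorem~\ref{main} holds trivially. Thus $\coh^*(G,k)$ is Noetherian, and hence finitely generated, for every finite group $G$. Finite generation of group cohomology, an input to the proof in \cite{NW}, is here a consequence.

The motivating examples in \cite{NW} are Hopf algebras $A\# kG$ of Cibils, Lauve, and Witherspoon \cite{CLW}. For these, $k$ has characteristic $p>2$,
\[ A=k\langle a,b\rangle/(a^p,\ b^p,\ ba-ab-\tfrac12a^2), \]
and $G=\langle g\rangle$ has order $p$, with ${}^ga=a$ and ${}^gb=b-a$. It is shown in \cite[Section 5]{NW}, using \cite{NWW19}, that $\coh^*(A,k)$ is a finitely generated module over a polynomial subalgebra $k[\xi_a,\xi_b]$ of $\ima(\res_{A\# kG,A})$. By Theorem~\ref{main}, this fact alone implies that $\coh^*(A\# kG,k)$ is Noetherian. One need not find a free basis or compute the action of $G$ on it.

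\end{document}
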